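\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\p{\partial}
\def\ol{\overline}
\def\AS{\mathcal{AC}^\infty}
\def\AAn{\mathcal{AC}^\omega}
\def\PA{\mathcal{PC}^\omega}

\title{On arc-smooth functions on singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
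By Boman's theorem, a function on an open subset of $\R^d$ is smooth if it is smooth along all smooth curves. We investigate on which algebraic and semialgebraic sets this remains true, without assuming that they have interior points. On a locally irreducible complex surface it is true precisely if the surface is normal and all its links are rational homology spheres. In any dimension, it forces the fibers of a resolution to be simply connected, and this condition suffices for normal varieties with rationally chain connected fibers. Consequently, no algorithm decides whether Boman's theorem holds on a given real algebraic set. The obstructions come from a description of the arc-smooth functions on arbitrary closed semialgebraic sets, which also yields an exact criterion for fat sets and the real analytic exponential law.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ on a subset $X$ of $\R^d$ is called \emph{arc-smooth} ($\AS$) if $f\circ c$ is $\cC^\infty$ for every $\cC^\infty$ curve $c$ in $X$. For open $X$, Boman \cite{Boman} proved that
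\begin{equation}\label{e:B}
\AS(X)=\cC^\infty(X).
\end{equation}
For the arc-smooth functions that are also real analytic along real analytic curves ($\AAn$), Bochnak and Siciak \cite{BS71} obtained
\begin{equation}\label{e:BS}
\AAn(X)=\cC^\omega(X).
\end{equation}
If $X$ is not open, the right-hand sides consist of local restrictions from $\R^d$. Kriegl \cite{Kriegl} treated convex sets with nonempty interior. Rainer \cite{R19,R22,R24} established both identities for H\"older sets and for closed subanalytic sets that are \emph{fat} (the closure of their interior) and \emph{simple} (the interior is locally connected at each boundary point). In \cite{R25} he showed that they are bornological isomorphisms and deduced exponential laws.

All these proofs approach the boundary from the interior. If there is no interior, \eqref{e:B} can fail: by Joris's theorem \cite{Joris}, $y/x$ extends to an arc-smooth function on the cusp $y^2=x^3$. For such thin sets the literature seems to cover only particular cases, such as curves, unions of submanifolds, and orbit spaces; see \cite{BKW}. The purpose of this paper is to find out what governs \eqref{e:B} on singular sets.

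For complex surfaces the answer is complete and topological. If $X\subseteq\C^N=\R^{2N}$ is a locally irreducible algebraic surface, then (Theorem~\ref{t:main})
\[
\AS(X)=\cC^\infty(X)\iff
\begin{array}{l}X\text{ is normal and all its links}\\ \text{are rational homology spheres.}\end{array}
\]
For instance, Boman's theorem holds on $\{x^2+y^3+z^m=0\}\subseteq\C^3$ if and only if $m$ is not divisible by $6$.

Behind this is a result in all dimensions. Let $\pi:Y\to X$ be a resolution of a locally irreducible complex variety. Then (Theorem~\ref{t:nec})
\begin{equation}\label{e:nec}
\AS(X)=\cC^\infty(X)\implies
\begin{array}{l}X\text{ is normal and all fibers}\\ \text{of $\pi$ are simply connected.}\end{array}
\end{equation}
The converse holds if the fibers are rationally chain connected (Theorem~\ref{t:suff}). The same statements are true for \eqref{e:BS}, required on all open subsets of $X$. Since every finitely presented group is the fundamental group of such a fiber, we conclude (Theorem~\ref{t:undec}):
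\begin{center}
\emph{It is undecidable whether a given real algebraic set satisfies \eqref{e:B}.}
\end{center}
So there can be no effective criterion for all algebraic sets, not even for those with a single singular point.

To prove \eqref{e:nec} one has to produce arc-smooth functions, and thus to control arbitrary smooth curves in a singular set. We show (Theorem~\ref{t:plots}) that, on \emph{every} closed semialgebraic set $X$,
\begin{equation}\label{e:plots}
\AS(X)=\{f : f\circ p\text{ is smooth for all real analytic maps $p$ into }X\}.
\end{equation}
This has two more consequences. The exponential law
\[
\AAn(X_1,\AAn(X_2,E))\cong\AAn(X_1\times X_2,E),
\]
proved in \cite{R25} for simple fat closed subanalytic sets, holds for all closed semialgebraic sets (Corollary~\ref{c:exp}). And for fat closed semialgebraic sets, simplicity can be replaced by a condition that is both necessary and sufficient (Theorem~\ref{t:fat}).

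We do not prove \eqref{e:plots} for subanalytic sets. Moreover, in dimension $\ge3$ we do not know whether rational chain connectedness is necessary for \eqref{e:B}; at isolated singularities we show that the rational curves must at least be dense in the fiber.

Several ideas are borrowed. Joris's theorem was related to power series rings by Amemiya and Masuda \cite{AM}, and to holomorphic approximation by Thilliez \cite{Thilliez}, who followed an argument of the MathOverflow user fedja. Our proof of \eqref{e:plots} is in this spirit and uses Tougeron's implicit function theorem \cite{Tougeron}. Flows of twisted vector fields, used in Section~\ref{s:suff}, are familiar from the construction of local sprays in Oka theory \cite{FL}. Singularities with a prescribed fundamental group were constructed by Kapovich and Koll\'ar \cite{KK,Kollar}; we use a simple effective variant of their method.

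Section~\ref{s:pre} collects the results that we quote. Real semialgebraic sets are the subject of Section~\ref{s:sa}. The necessary conditions for complex varieties are derived in Section~\ref{s:nec}, the sufficient ones in Section~\ref{s:suff}, and the two are combined in Section~\ref{s:app}.

\subsection{Notation}
Scalar functions may take complex values. We write $X^\circ$ for the interior of $X$ and $T_ag$ for the Taylor series of $g$ at $a$. In holomorphic coordinates $y$ centered at $a$, this is a series in $y$ and $\bar y$. The $k$-th forward difference with step $h$ is $\Delta_h^k$. Topological terms refer to the Euclidean topology.

\section{Preliminaries}\label{s:pre}

\subsection{Plots}
An \emph{analytic plot} of $X\subseteq\R^d$ is a real analytic map $p:M\to\R^d$ on a real analytic manifold with $p(M)\subseteq X$. As in \cite{R25}, $\PA(X)$ consists of the functions that are real analytic along all analytic plots $\R^2\to X$. By Boman's theorem, arc-smooth functions are smooth along all smooth maps from manifolds into $X$. By \cite{BS71,BS19}, the elements of $\AAn(X)$ and of $\PA(X)$ are real analytic along all analytic plots.

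Our reference for semialgebraic geometry is \cite{BCR}. We also need the uniformization theorem \cite[Theorem 0.1]{BM88}: a compact semialgebraic set is the image of an analytic plot defined on a compact manifold.

\subsection{Composite functions}

\begin{theorem}[{\cite[Theorem 1.1]{BM82}}]\label{t:BM}
Let $\varphi:M\to\R^d$ be a proper real analytic map with semialgebraic image, and $g\in\cC^\infty(M)$. Suppose that for each $x\in\varphi(M)$ there is a formal power series $F_x$ at $x$ with $T_ag=F_x\circ T_a\varphi$ for all $a\in\varphi^{-1}(x)$. Then $g=F\circ\varphi$ for some $F\in\cC^\infty(\R^d)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.5]{Gabrielov}}, see also \cite{BdSCR}]\label{t:Gab}
Let $\varphi:(\C^m,0)\to(\C^N,0)$ be a holomorphic germ of generic rank $r$ with values in an analytic germ of dimension $r$. If $F$ is a formal power series and $F\circ\varphi$ converges, then $F\circ\varphi=G\circ\varphi$ for a convergent series $G$.
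\end{theorem}

\subsection{Resolutions}\label{ss:res}
In Sections \ref{s:nec}--\ref{s:app}, $X\subseteq\C^N$ is an irreducible affine algebraic variety of dimension $n\ge1$ and $\pi:Y\to X$ is a \emph{resolution}, i.e., a projective birational morphism from a smooth variety. A fiber of $\pi$ is \emph{rationally chain connected} if any two distinct points of it lie on a connected finite union of rational curves in the fiber.

Let $x\in X$ be a point at which the analytic germ of $X$ is irreducible. Then $Z:=\pi^{-1}(x)$ is connected. Choose a finite morphism $\nu:X\to\C^n$ with $\nu(x)=0$. Choose a polynomial $h\neq0$ on $\C^n$ with $h(0)=0$ such that, over $\{h\ne0\}$, $\nu$ is an unramified covering and $\pi$ is an isomorphism. We regard $h$ also as a function on $X$ and on $Y$. Let $U_\epsilon$ be the component of $\{|\nu|<\epsilon\}$ that contains $x$, and $V_\epsilon:=\pi^{-1}(U_\epsilon)$. The $U_\epsilon$ form a neighborhood basis of $x$. For all small $\epsilon$ the inclusion $Z\subseteq V_\epsilon$ is a homotopy equivalence; see \cite{Durfee}.

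\begin{lemma}\label{l:blow}
Let $\sigma:Y'\to Y$ be a blowing-up with smooth center. Then $\sigma^{-1}(Z)$ and $Z$ have the same fundamental group. If $Z$ is rationally chain connected, so is $\sigma^{-1}(Z)$.
\end{lemma}

\begin{proof}
Blowing up does not change the fundamental group of the manifold $V_\epsilon$. The fibers of $\sigma$ are projective spaces. Every map $\PP^1\to Z$ lifts to $Y'$, either as a strict transform or as a section of a projective bundle over $\PP^1$.
\end{proof}

\section{Semialgebraic sets}\label{s:sa}

\subsection{Approximation of smooth curves}
Smooth curves in a singular set cannot in general be lifted to a uniformization. But short pieces of them can be approximated by the members of a single analytic family.

\begin{proposition}\label{p:approx}
Let $X\subseteq\R^d$ be closed and semialgebraic, $c\in\cC^\infty(\R,X)$, and $k,L\in\N$. Let $t_n\to t_\infty$ in $\R$ and $0<\delta_n\to0$. Then there are an analytic plot $p:M\times(-1,1)\to X$, with $M$ compact, and points $m_n\in M$ such that, for infinitely many $n$,
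\[
|p(m_n,j\delta_n)-c(t_n+j\delta_n^2)|\le\delta_n^L,\qquad 0\le j\le k .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. A non-archimedean disk in $X$.}
Let $R$ be the ultrapower of $\R$ with respect to a free ultrafilter on $\N$, and let $t,\delta\in R$ be the classes of $(t_n)$ and $(\delta_n)$. Let $R'$ be the ring of all $a\in R$ with $|a|\le\delta^{-j}$ for some $j\in\N$. Call $a$ \emph{negligible} if $|a|\le\delta^j$ for all $j$. The quotient $K$ of $R'$ by the negligible elements is Robinson's asymptotic field. It is real closed, and it is complete for the non-archimedean absolute value $\|a\|:=\inf\{2^{-r}:r\in\Q,\ |a|\le\delta^r\}$; see \cite{Lux}. We write $[a]\in K$ for the class of $a\in R'$.

A maximal subfield of $R'$ containing $\R(\delta)$ is real closed and $K$ is algebraic over its image. Hence it projects isomorphically onto $K$, and we identify the two. Thus $\R\subseteq K\subseteq R$. Semialgebraic sets and maps extend to $K$ and $R$ and keep their first order properties. Below, $C$ denotes real constants.

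Let $A$ be the Tate algebra of series $\sum a_js^j$ over $K$ with $\|a_j\|\to0$, normed by $\max\|a_j\|$, and let $A^\circ$ be its closed unit ball. We recall from \cite[5.1, 5.2]{BGR} that $A$ is a domain in which $K[s]$ is dense. Every nonzero element is a unit times a polynomial $w$ with $A=K[s]+wA$. A unit $u$ with $u(0)=1$ satisfies $\|u-1\|<1$. Put
\[
\hat c:=\sum_{j\ge0}\frac{[c^{(j)}(t)]}{j!}\,\delta^js^j\in(A^\circ)^d .
\]
By Taylor's formula, $\hat c(\sigma)=[c(t+\delta\sigma)]$ for $\sigma\in K$ with $|\sigma|\le1$. Being closed, $X$ is a finite union of sets given by weak inequalities $g_i\ge0$, where the $g_i$ are finitely many real polynomials \cite[2.7.2]{BCR}. The projection $R'\to K$ preserves weak inequalities, so $\hat c(\sigma)$ lies in the extension $X_K$.

\emph{Step 2. A Nash map that solves the equations.}
The ideal $\mathfrak p:=\{g\in\R[x]:g(\hat c)=0\}$ is prime, say of height $r$. Choose $P=(P_1,\dots,P_r)$ in $\mathfrak p$ generating $\mathfrak p\R[x]_{\mathfrak p}$. By the Jacobian criterion, some $r\times r$ minor $J$ of $dP$ is not in $\mathfrak p$ (put $J=1$ if $r=0$). Choose $G\in\R[x]\setminus\mathfrak p$ which is divisible by $J^2$ and by all $g_i\notin\mathfrak p$, and satisfies $G\mathfrak p\subseteq(P_1,\dots,P_r)$. Then $D:=G(\hat c)\in A^\circ$ is nonzero.

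There is a polynomial $d\times r$ matrix $N$ with $dP\cdot N=J\cdot I_r$. So
\[
P(x+J(x)N(x)\eta)=P(x)+J(x)^2(\eta+Q(x,\eta)),
\]
where $Q$ is a polynomial map of order $\ge2$ in $\eta$. Let $x_0:=c(t_\infty)$. Let $\eta=H(x,e)$ be the Nash solution of $\eta+Q(x,\eta)+e=0$ near $(x,e)=(x_0,0)$ with $H(x,0)=0$. Near $(x_0,0)$, the Nash map $T(x,e):=x+J(x)N(x)H(x,e)$ satisfies
\begin{equation}\label{e:T}
|T(x,e)-x|\le C|e|,\qquad P(x)=J(x)^2e\ \Rightarrow\ P(T(x,e))=0 .
\end{equation}

\emph{Step 3. Reduction to finitely many parameters.}
Let $\mathfrak a:=\{a\in A:\|a\|\le\|\delta\|^{L+2}\}$. Take $w\in K[s]$ with $wA=D^2A$ and write $\hat c=q_0+wb$ with $q_0\in K[s]^d$ and $b\in A^d$. Approximating $b$ by polynomials, we find $q\in K[s]^d$ with $q-\hat c\in D^2\mathfrak a$ (componentwise). Then $P(q)\in D^2\mathfrak a$ and $G(q)\in D(1+\mathfrak a)$. In particular, $J(q)^2$ divides $D$ in $A^\circ$, and
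\[
e:=P(q)/J(q)^2\in D\mathfrak a .
\]
The components of $e$ lie in $K(s)\cap A$. By B\'ezout's identity their reduced denominators are units of $A$. So $e=E/u$ with $E\in K[s]^r$, $u\in K[s]$, $\|u-1\|<1$, and $\|E\|<1$.

The list $\lambda$ of the coefficients of $q-x_0$, $E$, and $u-1$ is therefore infinitesimal. Replacing it by a real vector $\mu$ in a small closed ball $B$ about $0$, we get polynomials $q_\mu,E_\mu,u_\mu$ and a Nash map
\[
\Psi(\mu,s):=T\big(q_\mu(s),E_\mu(s)/u_\mu(s)\big)
\]
on a neighborhood of $B\times[-1,1]$.

\emph{Step 4. The curve $\Psi(\lambda,\cdot)$ lies in $X_K$.}
Let $\sigma\in K$ with $|\sigma|\le1$, and put $y:=\Psi(\lambda,\sigma)$, $z:=\hat c(\sigma)$. Since $e$ and $q-\hat c$ lie in $D\mathfrak a$, \eqref{e:T} gives
\begin{equation}\label{e:yz}
P(y)=0,\qquad |y-z|\le\delta^{L+1}|G(z)| .
\end{equation}
If $G(z)=0$, then $y=z\in X_K$. Otherwise, every divisor $g\in\R[x]$ of $G$ satisfies
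\[
|g(y)-g(z)|\le C|y-z|\le C\delta|G(z)|<|g(z)|,
\]
so $g(y)$ and $g(z)$ have the same sign. In particular $G(y)\ne0$, whence all elements of $\mathfrak p$ vanish at $y$, as they do at $z$. Thus each $g_i$ has the same sign at $y$ and $z$, and again $y\in X_K$.

The set $\Lambda:=\{\mu\in B:\Psi(\mu,[-1,1])\subseteq X\}$ is compact and semialgebraic, and we have shown that $\lambda\in\Lambda_K\subseteq\Lambda_R$. So $\lambda$ is represented by a sequence $\lambda_n\in\Lambda$. By \eqref{e:yz} with $\sigma=j\delta$, we have $|\Psi(\lambda,j\delta)-c(t+j\delta^2)|\le\delta^L$ in $R$ for $0\le j\le k$. It remains to take a uniformization $\varphi:M\to\Lambda$, points $m_n\in\varphi^{-1}(\lambda_n)$, and $p(m,s):=\Psi(\varphi(m),s)$.
\end{proof}

\subsection{Analytic plots detect arc-smoothness}

\begin{theorem}\label{t:plots}
Let $U$ be a relatively open subset of a closed semialgebraic set $X\subseteq\R^d$. A function $f$ on $U$ is arc-smooth if and only if $f\circ p$ is smooth for every analytic plot $p$ of $U$.
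\end{theorem}

\begin{proof}
Necessity is Boman's theorem. For sufficiency we may assume $U=X$, after multiplying $f$ by a cutoff function.

First, $f$ is H\"older continuous on the intersection of $X$ with any closed ball. Indeed, let $\varphi$ be a uniformization of this intersection. The function $f(\varphi(a))-f(\varphi(b))$ is smooth and vanishes on $\{\varphi(a)=\varphi(b)\}$. By \L ojasiewicz's inequality, the distance of $(a,b)$ to this set is at most $C|\varphi(a)-\varphi(b)|^\alpha$ for some $\alpha>0$.

Let $c\in\cC^\infty(\R,X)$. We claim that, for each $k$,
\[
|\Delta^k_h(f\circ c)(t)|\le Ch^{k/2},\qquad 0<h\le1,
\]
locally uniformly in $t$. For a continuous function this estimate implies that it is $\cC^r$ for all $r<k/2$ (see \cite[Chapters 2 and 6]{DL}), so the claim proves the theorem.

If it fails, there are $t_n\to t_\infty$ and $\delta_n\to0$ with $|\Delta^k_{\delta_n^2}(f\circ c)(t_n)|\ge n\delta_n^k$. Let $\alpha$ be a H\"older exponent of $f$ near $c(t_\infty)$, and apply Proposition~\ref{p:approx} with $L\ge k/\alpha$. As $f\circ p$ is smooth and $M$ is compact, we get, for infinitely many $n$,
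\[
|\Delta^k_{\delta_n^2}(f\circ c)(t_n)|\le|\Delta^k_{\delta_n}\big(f\circ p(m_n,\cdot)\big)(0)|+C\delta_n^{\alpha L}\le C'\delta_n^k ,
\]
a contradiction.
\end{proof}

\subsection{Exponential laws}
The vector valued spaces below and their convenient structures are defined in \cite[Section 4]{R25}. The first identity was proved there for open sets, Lipschitz sets, and some further fat sets.

\begin{corollary}\label{c:exp}
Let $X,X_1,X_2$ be nonempty closed semialgebraic sets and $E$ a convenient vector space. Then we have the bornological isomorphisms
\begin{enumerate}
\item $\AAn(X,E)=\PA(X,E)$;
\item $\AAn(X_1,\AAn(X_2,E))\cong\AAn(X_1\times X_2,E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:plots}, both $\AAn(X)$ and $\PA(X)$ consist of the functions that are real analytic along all analytic plots. Composing with linear functionals gives (1) as sets. Both sides satisfy the uniform boundedness principle for point evaluations \cite[Lemmas 4.4 and 4.13]{R25}, so their bornologies agree. Now (2) follows from the exponential law for $\PA$, which holds for arbitrary sets \cite[Theorem 4.14]{R25}.
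\end{proof}

\subsection{Fat sets}

\begin{definition}
A fat closed set $X\subseteq\R^d$ is \emph{arc-simple} if the following holds for every open ball $B$. Whenever $X^\circ\cap B$ is the disjoint union of open sets $\Omega_0,\Omega_1$ whose closures meet in $B$, there is a real analytic arc $\gamma:(-1,1)\to B$ with $\gamma((-1,0))\subseteq\Omega_0$ and $\gamma((0,1))\subseteq\Omega_1$.
\end{definition}

Simple sets are arc-simple, since they admit no such decomposition. The set $\{xy\ge0\}\subseteq\R^2$ is arc-simple but not simple.

\begin{theorem}\label{t:fat}
A fat closed semialgebraic set $X$ satisfies $\AS(X)=\cC^\infty(X)$ if and only if it is arc-simple.
\end{theorem}

\begin{proof}
Suppose that $B,\Omega_0,\Omega_1$ violate the definition. Let $g\ne0$ be a polynomial that vanishes on $\p X$. Put $f:=g$ on $\Omega_1$ and $f:=0$ on the rest of $X\cap B$. Let $p$ be an analytic plot of $X\cap B$ defined on a ball. On a segment joining two points of $\{g\circ p\ne0\}$, the function $g\circ p$ has finitely many zeros, and $p$ cannot switch between $\Omega_0$ and $\Omega_1$ at any of them. So $f\circ p$ equals $g\circ p$ or $0$, and $f$ is arc-smooth by Theorem~\ref{t:plots}. At a point of $\ol\Omega_0\cap\ol\Omega_1\cap B$, a smooth extension of $f$ would have both $0$ and $g$ as its Taylor series. Multiplying by a cutoff function, we see that \eqref{e:B} fails.

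Conversely, let $X$ be arc-simple and $f\in\AS(X)$. By semialgebraic triangulation, $X$ is locally a finite union of closed topological $d$-simplices $S_i$. These are simple, fat, and semialgebraic. By \cite[Theorem 1.14]{R19}, $f=F_i$ on $S_i$ for some $F_i\in\cC^\infty(\R^d)$. Since closed semialgebraic sets are regularly situated, it suffices to show that $T_xF_i=T_xF_j$ for $x\in S_i\cap S_j$; see \cite[I.5]{Malgrange}.

Suppose not. Choose a ball $B\ni x$ that meets only simplices containing $x$, and such that $T_xF_k\ne T_xF_l$ implies $T_yF_k\ne T_yF_l$ for all $y\in B$. Let $\Omega_0$ be the part of $X^\circ\cap B$ covered by the $S_k$ with $T_xF_k=T_xF_i$, and $\Omega_1$ the part covered by the other simplices. These sets are disjoint because $f$ is smooth on $X^\circ$. They are relatively closed, hence open, and $x$ lies in both closures.

Let $\gamma$ be an arc as in the definition, and $y:=\gamma(0)$. By \L ojasiewicz's inequality, for large $m$ and all $|v|\le1$, the germ $\gamma_v(t):=\gamma(t)+t^mv$ also passes from $\Omega_0$ to $\Omega_1$. Each of its halves lies in one simplex, say in $S_k$ and in $S_l$, so that $T_yF_k\ne T_yF_l$. As $f\circ\gamma_v$ is smooth, $(F_k-F_l)\circ\gamma_v$ is flat at $0$. One pair $(k,l)$ occurs for a Zariski dense set of $v$. The Taylor coefficients of $(F_k-F_l)\circ\gamma_v$ are polynomials in $v$, so they vanish identically. Differentiating in $v$ shows that $F_k-F_l$ is flat at $y$, a contradiction.
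\end{proof}

\section{Obstructions on complex varieties}\label{s:nec}

Let $x\in X$ be a point at which $X$ is irreducible. We use the notation of Section~\ref{ss:res}, with $U=U_\epsilon$ and $V=V_\epsilon$ for small $\epsilon$. Let $\tilde V\to V$ be the universal covering and $\Gamma\cong\pi_1(Z)$ its group of deck transformations.

\subsection{Two lemmas}
Complexifying the coordinate functions, we see that every analytic plot of $U$ is locally the restriction of a holomorphic map $P:B\to U$ on a ball $B\subseteq\C^m$. So, by Theorem~\ref{t:plots}, a function on $U$ belongs to $\AS(U)$, respectively $\AAn(U)$, if it is smooth, respectively real analytic, along all such $P$.

\begin{lemma}\label{l:lift}
If $D:=\{h\circ P=0\}$ is not all of $B$, then $P|_{B\setminus D}$ lifts to $\tilde V$.
\end{lemma}

\begin{proof}
It lifts to $V$, by the choice of $h$. The group $\pi_1(B\setminus D)$ is normally generated by boundaries of small holomorphic disks that meet $D$ only in their centers. On such a disk the lift extends over the center, because $\pi$ is projective. So these loops become trivial in $V$.
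\end{proof}

\begin{lemma}\label{l:coef}
Let $f$ be the restriction of a smooth function near $x$. Let $a\in Z$ and write $T_a(f\circ\pi)=\sum_\beta w_\beta(y)\bar y^\beta$. If $w_\beta$ converges, then $w_\beta=G\circ\pi$ near $a$, for a holomorphic germ $G$ at $x$.
\end{lemma}

\begin{proof}
Let $\sum_\gamma F_\gamma(z)\bar z^\gamma$ be the Taylor series of an extension of $f$, in coordinates centered at $x$. Then $w_\beta$ is a finite linear combination of the series $F_\gamma\circ T_a\pi$. Apply Theorem~\ref{t:Gab}.
\end{proof}

\subsection{Normality and the fundamental group}

\begin{theorem}\label{t:nec}
Assume that $X$ is irreducible at $x$ and that, for all small $\epsilon$, every $f\in\AAn(U_\epsilon)$ is near $x$ the restriction of a smooth function. Then $X$ is normal at $x$ and $\pi^{-1}(x)$ is simply connected.
\end{theorem}

\begin{proof}
Let $u\in\cO(V)$. The function $\bar hu$ descends to a function $f$ on $U$. For $P$ as above, either $h\circ P=0$ and $f\circ P=0$, or $u\circ\pi^{-1}\circ P$ is holomorphic off $D$ and locally bounded, hence extends holomorphically to $B$. Thus $f\in\AAn(U)$. Some coefficient $w_\beta$ of $T_a(\bar hu)$ is a nonzero multiple of $T_au$. By Lemma~\ref{l:coef} and the identity theorem, $u=G\circ\pi$ on a smaller $V_{\epsilon'}$. So $(\pi_*\cO_Y)_x=\cO_{X,x}$, which means that $X$ is normal at $x$.

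Next we construct a holomorphic map from $\tilde V$ to $\ell^2(\Gamma)$. The manifold $\tilde V^*:=\tilde V\setminus\{h=0\}$ is an unramified covering of $B^*:=\{\zeta\in\C^n:|\zeta|<\epsilon,\ h(\zeta)\ne0\}$. So it is Stein \cite{Stein}; we give it the flat metric. Fix $y_0\in\tilde V^*$ over $\zeta_0\in B^*$. Let $\chi$ be a cutoff function, equal to $1$ near $y_0$ and supported in a single sheet. By H\"ormander's theorem \cite[VIII.6]{Demailly}, the equation $\bar\p v=\bar\p\chi$ has a solution with
\[
\int_{\tilde V^*}|v|^2e^{-|\zeta|^2}|\zeta-\zeta_0|^{-2n}<\infty .
\]
Then $g_0:=\chi-v$ is holomorphic and square integrable. It equals $1$ at $y_0$ and $0$ at all other points over $\zeta_0$.

For $\zeta$ in a compact subset of $\{|\zeta|<\epsilon\}$, a ball of radius comparable to $|h(\zeta)|$ about $\zeta$ lies in $B^*$ and is evenly covered. By the mean value inequality, the sum of $|g_0|^2$ over the points above $\zeta$ is at most $C|h(\zeta)|^{-2n}$. Hence $g:=h^{n+1}g_0$ extends holomorphically to $\tilde V$, and
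\[
\Phi:=(g\circ\sigma)_{\sigma\in\Gamma}:\tilde V\to\ell^2(\Gamma)
\]
is a holomorphic map with $\|\Phi\|\le C|h|$ over compact subsets of $U$.

The function $\|\Phi\|^2$ is $\Gamma$-invariant and vanishes on $\{h=0\}$, so it descends to a function $f$ on $U$. Let $P$ be as above. If $h\circ P=0$, then $f\circ P=0$. Otherwise, let $\tilde P$ be the lift from Lemma~\ref{l:lift}. The locally bounded map $\Phi\circ\tilde P$ extends holomorphically to $B$, and its squared norm is $f\circ P$. Thus $f\in\AAn(U)$, and by assumption $f$ extends smoothly near $x$.

Let $\tilde a\in\tilde V$ lie over $a\in Z$. The coefficient of $\bar y^\beta$ in $T_a(f\circ\pi)$ is the Taylor series at $\tilde a$ of the holomorphic function
\[
w_\beta:=\langle\Phi,\p^\beta\Phi(\tilde a)\rangle/\beta!\in\cO(\tilde V).
\]
By Lemma~\ref{l:coef}, $w_\beta$ agrees near $\tilde a$ with the pull-back of a holomorphic function on some $U_{\epsilon'}$. The preimage of $V_{\epsilon'}$ in $\tilde V$ is connected, since $V_{\epsilon'}\subseteq V$ is a homotopy equivalence. By the identity theorem, $w_\beta$ is $\Gamma$-invariant.

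So, for $\tau\in\Gamma$, the vector $\Phi(\tau y_0)-\Phi(y_0)$ is orthogonal to all Taylor coefficients of $\Phi$ at $\tilde a$. Then it is orthogonal to all values of $\Phi$, and hence it is zero. But $\Phi(\tau y_0)$ is a nonzero multiple of the basis vector with index $\tau^{-1}$. Therefore $\tau=1$.
\end{proof}

\subsection{Rational curves}

\begin{proposition}\label{p:dense}
Let $X$ be normal and satisfy \eqref{e:B}. If $\pi$ is an isomorphism over $U\setminus\{x\}$ and $\dim Z>0$, then the union of the rational curves in $Z$ is dense in $Z$.
\end{proposition}

\begin{proof}
Otherwise there is $\chi\in\cC^\infty_c(V)$ whose support meets no rational curve of $Z$, with $\chi=1$ near some $a\in Z$ and $\chi=0$ near some $b\in Z$. The function $h\chi$ descends to a function $f$ on $U$.

Let $P:B\to U$ be holomorphic and nonconstant, and let $s\in B$ with $P(s)=x$. Near $s$, the indeterminacy of $\pi^{-1}\circ P$ is removed by blowings-up with smooth centers. The fiber over $s$ is rationally chain connected. So its image in $Z$ is a point or a union of rational curves. In the first case $\pi^{-1}\circ P$ is holomorphic near $s$, and in the second case $f\circ P=0$ near $s$. Hence $f$ is arc-smooth.

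Let $F_0$ be the holomorphic part of the Taylor series at $x$ of a smooth extension of $f$. Then $F_0\circ T_b\pi=0$ and $(F_0-h)\circ T_a\pi=0$. The completed local ring $\hat\cO_{X,x}$ is a domain of dimension $n$, and $\pi$ has generic rank $n$. So $T_a\pi$ and $T_b\pi$ induce injective maps on $\hat\cO_{X,x}$, and $h=0$, a contradiction.
\end{proof}

\begin{example}
A very general surface of degree $\ge5$ in $\PP^3$ is simply connected and contains no rational curve \cite{Clemens}. The cone over it satisfies the right-hand side of \eqref{e:nec}, but not \eqref{e:B}. So rational chain connectedness cannot simply be omitted in Theorem~\ref{t:suff}.
\end{example}

\section{Smooth extension on complex varieties}\label{s:suff}

In Sections \ref{ss:rat} and \ref{ss:loc} we fix $x\in X$ and assume that $Z=\pi^{-1}(x)$ is a rationally chain connected divisor with simple normal crossings. Let $Z_i$ be its components. We fix $f\in\AS(X)$ and put $g:=f\circ\pi\in\cC^\infty(Y)$.

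\subsection{Derivatives along rational curves}\label{ss:rat}
Embed $Y$ as a closed subvariety of $X\times\PP^M$ and consider the smooth variety
\[
C:=\{(z,\eta)\in X\times\C^{M+1}:\eta\ne0,\ (z,[\eta])\in Y\}.
\]
Its closure is $\ol C=C\cup(X\times\{0\})$. Let $C_i\subseteq C$ be the preimage of $Z_i$. Let $\hat Z\subseteq\C^{M+1}$ be the affine cone over $Z$, which we identify with the fiber of $\ol C$ over $x$.

The algebraic vector fields on $C$ that are homogeneous of degree $\kappa$ under scaling of $\eta$ are the sections of $\mathcal E(\kappa)$, where $\mathcal E=TC/\C^*$ is a vector bundle on $Y$. Fix a large $\kappa\ge1$. By Serre's theorems, finitely many such fields $\xi_1,\dots,\xi_r$ span $TC$ everywhere. Moreover, their components, which are sections of $\cO_Y(\kappa)$ and $\cO_Y(\kappa+1)$, are restrictions of polynomials homogeneous in $\eta$. So the $\xi_i$ extend to polynomial vector fields on $\C^N\times\C^{M+1}$ that vanish on $\{\eta=0\}$. Their local holomorphic flows $\Phi_i^v$ preserve $\ol C$.

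Put $G(z,\eta):=f(z)$ on $\ol C$. For a word $I=(i_1,\dots,i_p)$ let $\xi_I:=\xi_{i_1}\cdots\xi_{i_p}$ and $|I|:=p$. The $\xi_i$ commute with the conjugate fields $\bar\xi_j$. The functions
\[
G_{I,J}:=\xi_I\bar\xi_JG\in\cC^\infty(C)
\]
satisfy $G_{I,J}(z,\lambda\eta)=\lambda^{\kappa|I|}\bar\lambda^{\kappa|J|}G_{I,J}(z,\eta)$.

\begin{lemma}\label{l:poly}
Let $\gamma:\C\to\hat Z$ be a nonzero polynomial curve of degree $\le e$. On $\{\gamma\ne0\}$, the function $G_{I,J}(\gamma(t))$ is a polynomial of degree $\le e\kappa|I|$ in $t$ and $\le e\kappa|J|$ in $\bar t$.
\end{lemma}

\begin{proof}
Let $\tilde\gamma(s):=s_0^e\gamma(s_1/s_0)$, a polynomial map $\C^2\to\hat Z$. With $J=(j_1,\dots,j_q)$, the map
\[
(s,v,w)\mapsto\Phi_{j_q}^{w_q}\circ\dots\circ\Phi_{j_1}^{w_1}\circ\Phi_{i_p}^{v_p}\circ\dots\circ\Phi_{i_1}^{v_1}(\tilde\gamma(s))
\]
is holomorphic near $\C^2\times\{0\}$ and has values in $\ol C$. Its composite with $G$ is smooth, since $f$ is arc-smooth. Applying $\p_{v_1}\cdots\p_{v_p}\bar\p_{w_1}\cdots\bar\p_{w_q}$ at $v=w=0$, we get a smooth function $u$ on $\C^2$ that extends $G_{I,J}\circ\tilde\gamma$. It satisfies $u(\lambda s)=\lambda^a\bar\lambda^bu(s)$ with $a=e\kappa|I|$ and $b=e\kappa|J|$. Applying $\p_\lambda^a\bar\p_\lambda^b$ at $\lambda=0$ shows that $u$ is a polynomial of bidegree $(a,b)$ in $(s,\bar s)$.
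\end{proof}

\begin{lemma}\label{l:transport}
Fix $o\in\hat Z\setminus\{0\}$. For each $i$ there are a smooth irreducible variety $S$, an algebraic submersion $\phi:S\to C_i$, and regular functions $\tau_{I,I'}$ on $S$ such that
\begin{equation}\label{e:transport}
G_{I,J}\circ\phi=\sum_{I',J'}\tau_{I,I'}\,\ol{\tau_{J,J'}}\;G_{I',J'}(o).
\end{equation}
For each $I$, only finitely many $\tau_{I,I'}$ are nonzero. Moreover, $G_{I,J}|_{C_i}$ is real analytic.
\end{lemma}

\begin{proof}
By a \emph{chain} we mean polynomial curves $\gamma^1,\dots,\gamma^l$ in $\hat Z$ with $\gamma^1(0)=o$, $\gamma^{j+1}(0)=\gamma^j(1)$, and $\gamma^j(1)\ne0$. Every rational curve in $Z$ lifts to a polynomial curve in $\hat Z$, and its values at $0$ and $1$ can be rescaled independently by multiplying it with a linear polynomial. So every point of $\hat Z\setminus\{0\}$ is the endpoint $\gamma^l(1)$ of a chain.

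The chains with fixed $l$ and degrees $\le e$ form a quasi-affine variety. There are countably many of these, and $C_i$ is not a countable union of proper subvarieties. So one of them contains an irreducible locally closed subvariety $S$ whose endpoint map $\phi$ has Zariski dense image in $C_i$. Shrinking $S$, we may assume that $S$ is smooth and $\phi:S\to C_i$ is a submersion.

Let $\gamma_s$, $s\in S$, be the $j$-th curve of the chain $s$. After shrinking $S$, a fixed subset of $\xi_1,\dots,\xi_r$ is a basis of $TC$ at all points $\gamma_s(0)$. So $\gamma_s'(t)=\sum_\ell b_\ell(s,t)\xi_\ell(\gamma_s(t))$, with rational functions $b_\ell$ that are regular along $t=0$. By the chain rule, there are regular functions $b_{m,I'}$ on $S$ such that, for all $u\in\cC^\infty(C)$,
\[
\p_t^m\bar\p_t^{m'}(u\circ\gamma_s)(0)=\sum_{|I'|\le m,\ |J'|\le m'}b_{m,I'}(s)\,\ol{b_{m',J'}(s)}\,(\xi_{I'}\bar\xi_{J'}u)(\gamma_s(0)).
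\]
Take $u=G_{I,J}$, so that $\xi_{I'}\bar\xi_{J'}u=G_{I'I,J'J}$. By Lemma~\ref{l:poly}, $u(\gamma_s(1))$ is the sum of these derivatives, divided by $m!\,m'!$, over $m\le e\kappa|I|$ and $m'\le e\kappa|J|$. This gives a formula of the shape \eqref{e:transport} that expresses the values at $\gamma_s(1)$ through those at $\gamma_s(0)$. Composing the $l$ formulas yields \eqref{e:transport}.

By \eqref{e:transport}, the graph of $G_{I,J}$ over the dense set $\phi(S)\subseteq C_i$ is semialgebraic. By continuity, so is its graph over $C_i$. A smooth semialgebraic function on the manifold $C_i$ is real analytic \cite[8.1.8]{BCR}.
\end{proof}

\subsection{A local system on the fiber}\label{ss:loc}

\begin{lemma}\label{l:rank}
Let $u$ be real analytic on a polydisk $\Omega$. Suppose that $u=\sum_{l=1}^mp_l\bar q_l$ on a nonempty connected open set $\Omega'\subseteq\Omega$, where $(p_l)$ and $(q_l)$ are linearly independent families of holomorphic functions. Then all $p_l$ and $q_l$ extend holomorphically to $\Omega$.
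\end{lemma}

\begin{proof}
On each small ball $B\subseteq\Omega$ we have $u(y)=\tilde u(y,\bar y)$ with $\tilde u$ holomorphic. Consider the span of the functions $\tilde u(\cdot,\bar w)$, $w\in B$. By the identity theorem, its dimension does not change if $B$ is replaced by a smaller ball. So the dimension is $m$ everywhere, and these spans form a locally constant sheaf of holomorphic functions on $\Omega$. Over $\Omega'$ it is spanned by the $p_l$, which therefore extend by the monodromy theorem. For the $q_l$, consider $\bar u$.
\end{proof}

For $b\in Z$ write $T_bg=\sum_\beta w_\beta(y)\bar y^\beta$ in holomorphic coordinates centered at $b$. Let
\[
W_b:=\operatorname{span}_\C\{w_\beta\}\subseteq\hat\cO_{Y,b},
\]
where no closure is taken. This space does not depend on the coordinates.

Let $\mathcal I$ be the ideal sheaf of $Z$ and $\hat\cO_Z:=\varprojlim\cO_Y/\mathcal I^j$. Let $\Omega$ be a coordinate polydisk centered at $a\in Z$ in which $Z=\{y_1\cdots y_m=0\}$, and put $\Omega_i:=\Omega\cap\{y_i=0\}$. Then, inside $\C[[y]]$,
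\begin{equation}\label{e:formal}
\hat\cO_Z(\Omega)=\varprojlim\cO(\Omega)/(y_1\cdots y_m)^j=\bigcap_{i\le m}\cO(\Omega_i)[[y_i]].
\end{equation}
Indeed, both sides consist of the series that converge on $\Omega$, for each $j$, once all monomials divisible by $(y_1\cdots y_m)^j$ are deleted. For $b\in\Omega_i$, re-expanding the coefficients of the powers of $y_i$ gives the Taylor map $T_b:\hat\cO_Z(\Omega)\to\hat\cO_{Y,b}$, which is injective.

\begin{proposition}\label{p:locsys}
For all small $\Omega$ we have $W_a\subseteq\hat\cO_Z(\Omega)$, and $T_bW_a=W_b$ for each $b\in Z\cap\Omega$. Thus the spaces $W_b$ are the stalks of a locally constant subsheaf of $\hat\cO_Z$ on $Z$.
\end{proposition}

\begin{proof}
By \eqref{e:formal} it suffices to treat one component, say $\Omega_1\subseteq Z_1$. Put
\[
u_{jk}:=\frac{1}{j!\,k!}\,\p_1^j\bar\p_1^kg|_{\Omega_1}.
\]
For small $\Omega$, the part of $C$ over $\Omega$ is $\Omega\times\C^*$, and by homogeneity some of the $\xi_\ell$ form a frame on it. So $\p_1^j/j!=\sum_Ia_{j,I}\xi_I$ is a finite sum with holomorphic coefficients, and
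\[
u_{jk}=\sum_{I,J}a_{j,I}\,\ol{a_{k,J}}\,G_{I,J}\quad\text{on }\Omega_1\times\C^*.
\]
By Lemma~\ref{l:transport}, $u_{jk}$ is real analytic. The submersion $S\to C_1\to Z_1$ has a holomorphic section over some nonempty connected open set $\Omega'\subseteq\Omega_1$. Inserting \eqref{e:transport}, we get
\[
u_{jk}=\sum_{I,J}\alpha_{j,I}\,\ol{\alpha_{k,J}}\;G_{I,J}(o)\quad\text{on }\Omega',
\]
where $\alpha_{j,I}\in\cO(\Omega')$ and, for each $j$, only finitely many $\alpha_{j,I}$ are nonzero.

Fix $k$. For each $j$, write $u_{jk}|_{\Omega'}=\sum p_l\bar q_l$ with as few terms as possible. The $q_l$ then lie in the finite dimensional span of the $\alpha_{k,J}$, which does not depend on $j$. By Lemma~\ref{l:rank}, the $p_l$ and $q_l$ extend to $\Omega_1$. Hence there are finitely many linearly independent $q_{kl}\in\cO(\Omega_1)$, and functions $p_{jkl}\in\cO(\Omega_1)$, such that $u_{jk}=\sum_lp_{jkl}\ol{q_{kl}}$ on $\Omega_1$ for all $j$.

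Put $w_{kl}:=\sum_jp_{jkl}\,y_1^j\in\cO(\Omega_1)[[y_1]]$. For every $b\in\Omega_1$,
\[
T_bg=\sum_{k,l}T_bw_{kl}\cdot\bar y_1^k\,\ol{T_bq_{kl}} .
\]
For fixed $k$ the series $T_bq_{kl}$ are linearly independent. So $W_b$ is spanned by the $T_bw_{kl}$. Comparing this with the case $b=a$ proves the proposition.
\end{proof}

\subsection{Arc-smooth functions extend}

\begin{theorem}\label{t:suff}
Let $X$ be normal. Assume that all fibers of $\pi$ are rationally chain connected and simply connected. Then, for every open $U\subseteq X$,
\[
\AS(U)=\cC^\infty(U)\quad\text{and}\quad\AAn(U)=\cC^\omega(U).
\]
\end{theorem}

\begin{proof}
For the first identity we may assume $U=X$. Let $f\in\AS(X)$ be real valued and $g=f\circ\pi$. By Theorem~\ref{t:BM} it suffices to find, for each $x\in X$, a formal series $F$ at $x$ with
\begin{equation}\label{e:comp}
T_bg=F\circ T_b\pi\quad\text{for all }b\in Z=\pi^{-1}(x).
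\end{equation}
Finitely many blowings-up with smooth centers turn $Z$ into a divisor with simple normal crossings. By Lemma~\ref{l:blow}, it is still rationally chain connected and simply connected. A blowing-up induces injective maps on formal power series, so it is enough to prove \eqref{e:comp} after this modification. Thus we are in the setting of Proposition~\ref{p:locsys}.

Fix $a\in Z$. Since $Z$ is simply connected, each element of $W_a$ extends to a global section of $\hat\cO_Z$. As $X$ is normal, GAGA and the theorem on formal functions \cite[III.11.1]{Hartshorne} give
\[
H^0(Z,\hat\cO_Z)=\varprojlim H^0(Z,\cO_Y/\mathcal I^j)=\hat\cO_{X,x}.
\]
So $W_a$ lies in the image of the substitution map $\pi^*:\C[[z-x]]\to\C[[y]]$ at $a$.

The map $\pi^*$ is the transpose of a linear map between the spaces of functionals of finite order. Hence there is a linear map $\rho:\C[[y]]\to\C[[z-x]]$, also such a transpose, with $\pi^*\rho\,\pi^*=\pi^*$. The projection $\pi^*\rho$ fixes $W_a$. So applying it in the variables $y$ leaves $T_ag$ unchanged. Since $g$ is real, the same holds for its conjugate in the variables $\bar y$. Therefore $F:=(\rho\otimes\bar\rho)\,T_ag$ satisfies $F\circ T_a\pi=T_ag$.

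By Borel's lemma, $F$ is the Taylor series at $x$ of some $\tilde F\in\cC^\infty(\C^N)$. For the arc-smooth function $f-\tilde F|_X$ the space $W_a$ is zero. By Proposition~\ref{p:locsys} and the connectedness of $Z$, all its spaces $W_b$ are zero. This is \eqref{e:comp}.

Now let $f\in\AAn(U)$ and $x\in U$. Then $f\circ\pi$ is real analytic, and \eqref{e:comp} holds by the first part. The complexification of $\pi$ has generic rank $2n$ and takes values in the product of $X$ and its complex conjugate. By Theorem~\ref{t:Gab}, there is a real analytic germ $F$ at $x$ with $f\circ\pi=F\circ\pi$ near one point of $Z$. This equality then holds on the connected manifold $V_\epsilon$, for small $\epsilon$. So $f=F$ on $U_\epsilon$.
\end{proof}

\section{Surfaces and undecidability}\label{s:app}

\subsection{A topological characterization}

\begin{theorem}\label{t:main}
Let $X$ be locally irreducible. Assume that $\dim X=2$, or that all fibers of $\pi$ are rationally chain connected. Then the following are equivalent:
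\begin{enumerate}
\item $\AS(X)=\cC^\infty(X)$;
\item $\AAn(U)=\cC^\omega(U)$ for all open $U\subseteq X$;
\item $X$ is normal and all fibers of $\pi$ are simply connected.
\end{enumerate}
If $\dim X=2$, then \textup{(3)} means that $X$ is normal and the link of every point of $X$ is a rational homology sphere.
\end{theorem}

\begin{proof}
Each of (1) and (2) implies (3), by Theorem~\ref{t:nec}; for (1), use a cutoff function. If the fibers are rationally chain connected, the converse is Theorem~\ref{t:suff}.

Let $X$ be a normal surface. By Lemma~\ref{l:blow} we may assume that each fiber $Z$ is a point or a curve with simple normal crossings. Such a curve is simply connected if and only if it is a tree of rational curves, and this is equivalent to $H_1(Z,\Q)=0$. In particular, (3) implies rational chain connectedness. Finally, the link is a closed oriented $3$-manifold with the same first Betti number as $Z$; see \cite{Mumford}.
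\end{proof}

\begin{remark}
Isolated singularities are algebraic \cite{Artin}, and (1) and (2) are local conditions. So the theorem also applies to normal complex analytic surfaces.
\end{remark}

\begin{example}
The link of $\{x^2+y^3+z^m=0\}$, $m\ge2$, is the $m$-fold cyclic covering of the $3$-sphere branched along the trefoil knot. It is a rational homology sphere unless a root of the Alexander polynomial $t^2-t+1$ is an $m$-th root of unity, that is, unless $6\mid m$. So \eqref{e:B} holds for $m=7$, and fails for $m=6$.

The surface $\{x^4+y^4+z^4=xyz\}$ is resolved at $0$ by one blowing-up, and the fiber is a triangle of lines. Here \eqref{e:B} fails although all exceptional curves are rational.
\end{example}

\subsection{Undecidability}

\begin{lemma}\label{l:real}
Let $Z\subseteq\PP^M$, $M\ge1$, be the zero set of forms $q_1,\dots,q_r$ of degree $e$ with rational coefficients, and assume that $Z$ is nonempty and connected. From the $q_i$ one can compute rational equations of a normal affine variety $X$ with the following property: it has a resolution which is an isomorphism away from one point, and whose fiber over that point is $Z$.
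\end{lemma}

\begin{proof}
The total space of $\cO_{\PP^M}(-1)^{\oplus r(M+1)}$ consists of the pairs $(y,w)$, with $y\in\C^{M+1}\setminus\{0\}$ and $w=(w_{ij})\in\C^{r\times(M+1)}$, modulo $(y,w)\sim(\lambda y,\lambda^{-1}w)$. The projective morphism $(y,w)\mapsto y\otimes w$ contracts the zero section to a point and is an embedding elsewhere. Define $Y$ by the equations
\[
q_i(y)=\sum_{j=0}^Mw_{ij}\,y_j^{e+1},\qquad i=1,\dots,r .
\]
Then $Y$ is a bundle of affine spaces of dimension $rM$ over $\PP^M$, so it is smooth and irreducible. It meets the zero section exactly in $Z$. Let $X$ be the normalization of the image of $Y$. The induced map $Y\to X$ is a resolution. It contracts the connected set $Z$ to one point and is an isomorphism elsewhere. The image can be computed over $\Q$ by elimination, and its normalization by the algorithm in \cite{deJong}.
\end{proof}

\begin{theorem}\label{t:undec}
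There is no algorithm which, given finitely many polynomials with rational coefficients, decides whether their real zero set $X$ satisfies $\AS(X)=\cC^\infty(X)$. This remains true if $X$ is known to be a normal complex variety with at most one singular point.
\end{theorem}

\begin{proof}
From a finite presentation of a group $\Gamma$ one computes a finite connected $2$-dimensional simplicial complex $\Sigma$, with vertices $0,\dots,M$, whose fundamental group is $\Gamma$. Let $Z\subseteq\PP^M$ be the union of the coordinate subspaces that correspond to the simplices of $\Sigma$. It is the zero set of finitely many monomials of a common degree, and it is rationally chain connected.

Identify $\Sigma$ with the set of points of $Z$ with nonnegative real coordinates. Adding an edge to $\Sigma$ attaches a copy of $\PP^1$ along two points. Adding a triangle attaches a copy of $\PP^2$ along a cycle of three lines, whose fundamental group is generated by the boundary of the triangle. So $\pi_1(Z)\cong\pi_1(\Sigma)\cong\Gamma$, by van Kampen's theorem.

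Let $X$ be the variety from Lemma~\ref{l:real}, regarded as a real algebraic set. By Theorem~\ref{t:main}, $X$ satisfies \eqref{e:B} if and only if $\Gamma$ is trivial. Triviality of finitely presented groups is undecidable, by the Adian--Rabin theorem \cite{Rabin}.
\end{proof}

The same proof shows that condition (2) of Theorem~\ref{t:main} is undecidable.

\end{document}
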